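# A short proof of localization and self-similarity for the rouleau coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco and Kepka proved that solutions of a two-component coagulation equation for rouleaux localize on a ray as the gelation time approaches, and converge there to a self-similar profile. We give a short proof of the full theorem, including all its rates. The characteristics of the Laplace transform stay smooth through the gelation time, so one Taylor expansion gives an approximate quadratic equation for the transform. The third-moment asymptotics, the fourth-moment bound and the limiting profile are all read off from this equation.

## 1. The theorem

Let $\mathcal S=[2,\infty)^2$, with points $z=(x,y)^\top$, and let $\mathbb R_+=[0,\infty)$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the Euclidean norm. Put

$$
K_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
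K_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
K_3=\begin{pmatrix}0&0\\0&1\end{pmatrix},
$$

$$
\xi_1=(-2,1)^\top,\qquad \xi_2=(-1,-1)^\top,\qquad \xi_3=(0,-2)^\top .
$$

Fix $\alpha\in\mathbb R_+^3\setminus\{0\}$ and set $K=\sum_i\alpha_iK_i$. A *solution* on $[0,T)$ is a weakly continuous family $(f_t)$ of finite nonnegative measures on $\mathcal S$ such that

$$
\frac{d}{dt}\int\varphi\,df_t=\frac12\sum_{i=1}^3\alpha_i\iint z^\top K_iz'\,\big[\varphi(z+z'+\xi_i)-\varphi(z)-\varphi(z')\big]\,f_t(dz)f_t(dz') \tag{1}
$$

holds in time-integrated form for every bounded continuous $\varphi$. We assume:

**(H)** $0<T<\infty$, the fourth moments of $f_t$ are locally bounded on $[0,T)$, and the second moments are unbounded on $[0,T)$.

The solution in [FK, Theorem 2.4] satisfies (H). There $T$ is the blow-up time of the moment system (2)–(3) below, and is assumed finite.

Throughout, $s=T-t=Te^{-\tau}$. The rescaled measure $F_\tau$ on $\mathbb R_+^2$ and its moments are defined by

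$$
\int\varphi\,dF_\tau=s^{-3}\int\varphi(s^2z)\,f_t(dz),\qquad
\mathcal M_k=\int\eta^{\otimes k}\,F_\tau(d\eta),\qquad
Z=\int|\eta|^2\,F_\tau(d\eta).
$$

For densities this means $F_\tau(\eta)=s^{-7}f_t(s^{-2}\eta)$.

**Theorem** (Franco–Kepka [FK, Theorem 2.4]). *Let $(f_t)$ be a solution satisfying (H). There are $\theta\in(0,\infty)^2$ with $\theta^\top K\theta=1$ and constants $c_0,C>0$ such that the following hold, with $\omega=\theta/|\theta|$ and $K_0=c_0|\theta|$.*

*(i) For all $\tau\ge0$,*

$$
\|\mathcal M_2-\theta^{\otimes2}\|\le Ce^{-\tau},\qquad
\|\mathcal M_3-c_0\theta^{\otimes3}\|\le Ce^{-\tau},\qquad
\|\mathcal M_4\|\le C .
$$

*(ii) For all $\tau\ge0$ and $p\in\{2,3\}$,*

$$
\int|\eta|^p\,\Big\|\frac{\eta}{|\eta|}-\omega\Big\|^2F_\tau(d\eta)\le Ce^{-\tau}.
$$

*(iii) As $\tau\to\infty$, the probability measure $Z^{-1}|\eta|^2F_\tau(d\eta)$ converges weakly to the image of $r^2F_{\mathrm{ss}}(r)\,dr$ under $r\mapsto r\omega$, where*

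$$
F_{\mathrm{ss}}(r)=(2\pi K_0)^{-1/2}\,r^{-5/2}e^{-r/(2K_0)},\qquad r>0 .
$$

In [FK] this limit is written $|\eta|F_{\mathrm{ss}}(|\eta|)\,\delta(\eta/|\eta|-\omega)\,d\eta$.

### Previous work

For one component and the multiplicative kernel, Menon and Pego [MP] characterized convergence to self-similar form. Rates are given in [Sr, CLT].

For several components, Ferreira, Lukkarinen, Nota and Velázquez [FLNV] proved localization for non-gelling kernels. For bilinear kernels without the shifts $\xi_i$, Heydecker and Patterson [HP] identified the gelation time, and Hoogendijk, Kryven and Schenone [HKS] proved localization for monodisperse data. Kryven and Magnanini [KM] recently studied the second moments of a related spatial model.

To my knowledge, the only proof of the theorem above is the one in [FK, Section 5]. It has four stages.

1. The Riccati equation for the second moments is continued meromorphically, and its pole is analysed by cases.
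2. A tensor differential equation for the third moments is diagonalized, and a further expansion excludes $c_0=0$.
3. Another tensor equation bounds the fourth moments. This requires approximating $f_0$ by data with five moments and the same first four moments.
4. The equation is projected onto the radial variable, giving a forced Burgers equation. Six remainder terms and their derivatives are estimated, and the characteristics are inverted perturbatively on growing time intervals.

### What is new

The contribution is a simpler proof, consisting of two lemmas and their direct consequences.

- **Lemma 1** replaces stage 1. The matrix $(I+M)^{-1}$, where $M$ is the second-moment matrix, is smooth through $T$. The sign of its off-diagonal entry determines the form of the blow-up. No case distinction on $\alpha$ is needed.
- **Lemma 2** is a quadratic equation for the Laplace transform, with a cubic error that is uniform up to $T$. Together with one scalar inequality giving $c_0>0$, it replaces stages 2–4.

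The proof also shows that both coordinates of $\theta$ are positive. It gives the locally uniform rate $e^{-\tau/2}$ for the Laplace transforms in (iii), where [FK] obtains $e^{-\tau/10}$ for the radial marginal.

No result of [FK] is used. In particular, the proof applies to any solution satisfying (H), so it needs neither their well-posedness theorem nor their gelation criterion. Beyond calculus, we use two textbook facts.

- For a smooth ODE on $\mathbb R^n$, a solution that stays bounded on a finite time interval extends beyond it. The flow has an open domain, is smooth there, and has invertible derivative with respect to the data [Ha, Chapters II and V].
- Probability measures on $\mathbb R_+^2$ converge weakly to a probability measure $\mu$ if their Laplace transforms converge pointwise to that of $\mu$ [Ka, Theorem 5.3].

Several ingredients are borrowed. The desingularized Laplace transform follows [MP], and characteristics for related models are used in [Be, HKS]. The moment equations, the deduction of (ii) from (i), and the transport equation (8) appear in [FK], where (8) serves only to prove uniqueness. Continuing a Riccati solution by inversion is classical [Re]. So is finding a self-similar profile by Taylor expanding an implicit solution, as in the study of shock formation [EGHP].

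**The idea.** For one component and the multiplicative kernel, the transform solves $\partial_t\psi=\psi\,\partial_\zeta\psi$. Hence $\psi=\psi_0(\zeta+t\psi)$, and expanding $\psi_0^{-1}$ gives

$$
\zeta=(T-t)\psi+\tfrac c2\psi^2+O(\psi^3).
$$

This relation encodes both the moments and the scaling limit. Lemma 2 obtains its two-component analogue without solving the characteristic equations.

## 2. Preliminaries

Write $\langle\varphi\rangle=\int\varphi\,df_t$. Inequalities between vectors are componentwise. Constants $C$ and those in $O(\cdot)$ may depend on $\alpha$ and on the solution. They do not depend on $t$, nor on the Laplace variable $\zeta$ unless we say so.

Equation (1) extends to every continuous $\varphi$ with $|\varphi(z)|\le C|z|^3$. To see this, truncate $\varphi$ at the levels $\pm R$ and let $R\to\infty$. The integrands are dominated by $C|z||z'|(|z|^3+|z'|^3)$, so (H) permits dominated convergence. In particular, $\langle\varphi\rangle$ is locally Lipschitz on $[0,T)$ for such $\varphi$.

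Let $m=\langle z\rangle$ and $M=\langle zz^\top\rangle$. Taking $\varphi=z$ and $\varphi=zz^\top$ gives

$$
\dot m=\tfrac12\sum_i\alpha_i\,(m^\top K_im)\,\xi_i, \tag{2}
$$

$$
\dot M=MKM+MA+A^\top M+B, \tag{3}
$$

where

$$
A=\sum_i\alpha_iK_im\,\xi_i^\top,\qquad B=\tfrac12\sum_i\alpha_i\,(m^\top K_im)\,\xi_i\xi_i^\top .
$$

The coordinates of each $\xi_i$ have negative sum, so $|m|$ is nonincreasing. Thus $m$, $A$ and $B$ are bounded. Also $f_0\ne0$, since otherwise $f_t=0$ for all $t$, contrary to (H).

## 3. The second moments

**Lemma 1.** *The functions $m$ and $N=(I+M)^{-1}$ extend smoothly to a neighbourhood of $[0,T]$. There is $\theta\in(0,\infty)^2$ with $\theta^\top K\theta=1$ such that*

$$
\mathcal M_2=sM=\theta\theta^\top+O(s). \tag{4}
$$

**Proof.** *Step 1: smoothness.* Since $M$ is positive semidefinite, $N$ and $NM=MN=I-N$ are bounded. From $\dot N=-N\dot MN$ and (3),

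$$
\dot N=-(I-N)K(I-N)-(I-N)AN-NA^\top(I-N)-NBN . \tag{5}
$$

So $(m,N)$ is a bounded solution of the polynomial system (2), (5), and it extends smoothly. The matrix $N(T)$ is positive semidefinite. It is singular because $M$ is unbounded.

*Step 2: $N_{12}(T)<0$.* Write

$$
M=\begin{pmatrix}a&b\\b&d\end{pmatrix},\qquad D=\det(I+M),\qquad \kappa=\operatorname{tr}(KM)=\alpha_1a+\alpha_2b+\alpha_3d .
$$

Then $-N_{12}=b/D$, so we compare the growth of $b$ and $D$. By (3) and the boundedness of $N$ and $NM$,

$$
\dot D/D=\operatorname{tr}(N\dot M)=\operatorname{tr}\big(KM(I-N)\big)+O(1)=\kappa+O(1). \tag{6}
$$

Next, $A_{12}=\alpha_1m_1-\frac{\alpha_2}2m_2$ and $A_{21}=-\frac{\alpha_2}2m_1$. Since $x+y\le xy$ on $\mathcal S$, we have $|m|\le b$, and so $|m|^2=O(b)$. The off-diagonal entry of (3) is therefore

$$
\begin{aligned}
\dot b&=\kappa b+\tfrac{\alpha_2}{2}(ad-b^2)+aA_{12}+dA_{21}+O(b)\\
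&=\kappa b+\alpha_1m_1a+\tfrac{\alpha_2}{2}\big[(a-m_1)(d-m_2)-b^2\big]+O(b).
\end{aligned}
$$

By the Cauchy–Schwarz inequality,

$$
(a-m_1)(d-m_2)\ge\langle(x-1)^2\rangle\langle(y-1)^2\rangle\ge\langle(x-1)(y-1)\rangle^2\ge(b-|m|)^2\ge b^2-Cb .
$$

Hence $\dot b\ge(\kappa-C)b$. With (6), this gives $\frac d{dt}(b/D)\ge-Cb/D$. Since $b(0)>0$, we conclude that $N_{12}(T)<0$.

*Step 3: the pole.* By Steps 1 and 2, the adjugate

$$
\operatorname{adj}N=\begin{pmatrix}N_{22}&-N_{12}\\-N_{12}&N_{11}\end{pmatrix}
$$

has rank one and strictly positive entries at $t=T$. So $\operatorname{adj}N(T)=\gamma\,\theta\theta^\top$ with $\gamma>0$, $\theta\in(0,\infty)^2$ and $N(T)\theta=0$. Since $K\neq0$ has nonnegative entries, we can normalize $\theta^\top K\theta=1$. By (5),

$$
\frac{d}{dt}\det N\,\Big|_{t=T}=\operatorname{tr}\big(\operatorname{adj}N(T)\,\dot N(T)\big)=\gamma\,\theta^\top\dot N(T)\theta=-\gamma .
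$$

Therefore, as $s\to0$,

$$
I+M=\frac{\operatorname{adj}N}{\det N}=\frac{\gamma\,\theta\theta^\top+O(s)}{\gamma s+O(s^2)} .
$$

This proves (4) near $T$. Away from $T$, (4) holds because $M$ is locally bounded. ∎

## 4. A quadratic equation for the Laplace transform

For $t<T$ and $\zeta\in\mathbb R_+^2$, let

$$
\psi(t,\zeta)=\big\langle z\,(1-e^{-\zeta\cdot z})\big\rangle\in\mathbb R_+^2 .
$$

By a *quadratic map* we mean a map whose components are quadratic forms.

**Lemma 2.** *There are quadratic maps $q_t:\mathbb R^2\times\mathbb R^2\to\mathbb R^2$, with coefficients smooth in $t\in[0,T]$, such that $\psi=\psi(t,\zeta)$ satisfies*

$$
N(\psi-M\zeta)+q_t(\zeta,\psi)=O\big((|\zeta|+|\psi|)^3\big) \tag{7}
$$

*uniformly in $t\in[0,T)$ and $\zeta\in\mathbb R_+^2$.*

**Proof.** *Step 1: the transport equation.* Let $g=\langle ze^{-\zeta\cdot z}\rangle=m-\psi$, and note that $D_\zeta\psi=\langle zz^\top e^{-\zeta\cdot z}\rangle$. Taking $\varphi=ze^{-\zeta\cdot z}$ in (1) and using the symmetry $z\leftrightarrow z'$ gives

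$$
\partial_tg=\sum_i\alpha_i\Big[(D_\zeta\psi)\,K_i\big(e^{-\zeta\cdot\xi_i}g-m\big)+\tfrac12e^{-\zeta\cdot\xi_i}(g^\top K_ig)\,\xi_i\Big].
$$

Subtracting this from (2), we obtain

$$
\partial_t\psi=(D_\zeta\psi)\,v(t,\zeta,\psi)+h(t,\zeta,\psi), \tag{8}
$$

where, for $X,Y\in\mathbb R^2$,

$$
\begin{aligned}
v(t,X,Y)&=\sum_i\alpha_iK_i\big[m-e^{-X\cdot\xi_i}(m-Y)\big],\\
h(t,X,Y)&=\tfrac12\sum_i\alpha_i\big[m^\top K_im-e^{-X\cdot\xi_i}(m-Y)^\top K_i(m-Y)\big]\xi_i .
\end{aligned}
$$

Both $\psi$ and $D_\zeta\psi$ are continuous in $t$, and Lipschitz in $\zeta$ locally uniformly in $t$. So (8) shows that $\psi$ is $C^1$.

*Step 2: characteristics.* Consider the system

$$
\dot X=-v(\sigma,X,Y),\qquad \dot Y=h(\sigma,X,Y), \tag{9}
$$

with time variable $\sigma$. It involves the solution $f$ only through $m$. By Lemma 1 it is therefore smooth on a neighbourhood of $[0,T]\times\mathbb R^4$, which includes the gelation time. It also has the solution $X=Y=0$.

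Let $\Phi_t$ be its backward flow from time $t$ to time $0$. By compactness of $[0,T]$, there is $\delta>0$ such that $\Phi_t(w)$ is defined and jointly smooth for $t\in[0,T]$ and $|w|\le\delta$. Moreover, $\Phi_t(0)=0$, $|\Phi_t(w)|\le C|w|$, and $D\Phi_t(0)$ is invertible.

Fix $t<T$ and $\zeta\in\mathbb R_+^2$, and suppose that $w=(\zeta,\psi(t,\zeta))$ satisfies $|w|<\delta$. We claim that $\Phi_t(w)$ lies on the graph of $\psi(0,\cdot)$. By continuity we may assume $\zeta\in(0,\infty)^2$.

Since $z+\xi_i\ge0$ on $\mathcal S$, the vector

$$
v\big(\sigma,X,\psi(\sigma,X)\big)=\sum_i\alpha_iK_i\int z\,\big(1-e^{-X\cdot(z+\xi_i)}\big)f_\sigma(dz)
$$

is nonnegative and bounded for $X\ge0$. Solve $\dot X=-v(\sigma,X,\psi(\sigma,X))$ backwards from $X(t)=\zeta$. The solution stays bounded and satisfies $X\ge\zeta$, so it exists on $[0,t]$. By (8), the pair $X$ and $Y=\psi(\sigma,X)$ solves (9). Hence $\Phi_t(w)=\big(X(0),\psi(0,X(0))\big)$, as claimed.

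*Step 3: Taylor expansion.* Define a polynomial map $G:\mathbb R^4\to\mathbb R^2$ by

$$
G(X,Y)=Y-\int z\,\big[X\cdot z-\tfrac12(X\cdot z)^2\big]f_0(dz).
$$

For $u\ge0$ we have $|1-e^{-u}-u+u^2/2|\le u^3/6$, and $f_0$ has finite fourth moments. So $G(X,\psi(0,X))=O(|X|^3)$ for $X\geq0$. By Step 2, $G(\Phi_t(w))=O(|w|^3)$.

Now expand the smooth map $G\circ\Phi_t$ to second order at $0$. For $w=(\zeta,\psi)$ as in Step 2, this gives

$$
P_t\psi-Q_t\zeta+\tilde q_t(\zeta,\psi)=O(|w|^3) \tag{10}
$$

uniformly in $t$. The $2\times2$ matrices $P_t,Q_t$ and the quadratic map $\tilde q_t$ are smooth in $t\in[0,T]$. The $2\times4$ matrix $(-Q_t,\,P_t)=DG(0)\,D\Phi_t(0)$ has rank two for every $t\in[0,T]$.

For fixed $t<T$, we have $\psi=M\zeta+o(|\zeta|)$ as $\zeta\to0$. So (10) forces $Q_t=P_tM$. With $R_t=P_t+Q_t$, it follows that

$$
(-Q_t,\,P_t)=R_t\,(N-I,\,N)
$$

for $t<T$, and by continuity also for $t=T$. The left side has rank two, so $R_t$ is invertible on all of $[0,T]$.

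Multiplying (10) by $R_t^{-1}$ proves (7) for $|w|<\delta$, with $q_t=R_t^{-1}\tilde q_t$. For $|w|\ge\delta$, the left side of (7) is $O(|w|+|w|^2)=O(|w|^3)$, because $N$ and $NM$ are bounded. ∎

## 5. Proof of the theorem

### The rescaled equation

Let

$$
\Psi=\Psi_\tau(\zeta)=\int\eta\,(1-e^{-\zeta\cdot\eta})\,F_\tau(d\eta)=s^{-1}\psi(t,s^2\zeta).
$$

Since $0\le\Psi\le\mathcal M_2\zeta$, (4) gives $|\Psi|\le C|\zeta|$. Apply (7) at $s^2\zeta$ and multiply by $s^{-1}(I+M)=s^{-2}(sI+\mathcal M_2)$. The result is

$$
\boxed{\ \Psi=\mathcal M_2\zeta-\Gamma_\tau(\zeta,\Psi)+O(s|\zeta|^3),\ } \tag{11}
$$

where $\Gamma_\tau(\zeta,u)=(sI+\mathcal M_2)\,q_t(s\zeta,u)$ is a quadratic map with bounded coefficients.

Define a quadratic form $\beta$ and the constant $c_0$ by

$$
\beta(u)=\theta\cdot q_T(0,u),\qquad c_0=2\beta(\theta).
$$

By (4) and the smoothness of $q_t$ in $t$,

$$
\Gamma_\tau(\zeta,u)=\beta(u)\,\theta+O\big(s(|\zeta|+|u|)^2\big). \tag{12}
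$$

We obtain (i) by letting $\zeta\to0$ in (11), and (iii) by letting $s\to0$.

### Proof of (i)

The estimate for $\mathcal M_2$ is (4).

For $|\zeta|\le1$, (11) gives $\Psi=\mathcal M_2\zeta+O(|\zeta|^2)$. Substituting this back into (11) yields, uniformly in $\tau$,

$$
\Psi=\mathcal M_2\zeta-\Gamma_\tau(\zeta,\mathcal M_2\zeta)+O(|\zeta|^3).
$$

On the other hand, each $F_\tau$ has finite fourth moments. So for fixed $\tau$, as $\zeta\to0$ in $\mathbb R_+^2$,

$$
\Psi=\mathcal M_2\zeta-\frac12\int\eta\,(\zeta\cdot\eta)^2dF_\tau+\frac16\int\eta\,(\zeta\cdot\eta)^3dF_\tau+o(|\zeta|^3).
$$

Compare the two expansions along each ray, and use (4) and (12). For all $\zeta\in\mathbb R_+^2$ and uniformly in $\tau$, we get

$$
\int\eta\,(\zeta\cdot\eta)^2dF_\tau=2\Gamma_\tau(\zeta,\mathcal M_2\zeta)=c_0\,(\zeta\cdot\theta)^2\,\theta+O(s|\zeta|^2),
$$

$$
\int\eta\,(\zeta\cdot\eta)^3dF_\tau=O(|\zeta|^3).
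$$

Taking $\zeta=(1,0)$ and $\zeta=(0,1)$ in the first relation gives $\mathcal M_3=c_0\theta^{\otimes3}+O(s)$. Taking $\zeta=(1,1)$ in the second gives $\int|\eta|^4dF_\tau\le C$.

It remains to show that $c_0>0$. Let $\ell=\ell(z)=z^\top K\theta$, which is positive on $\mathcal S$, and write $\ell'=\ell(z')$. By convexity of the cube on $\mathbb R_+$,

$$
\ell(z+z'+\xi_i)^3\ge(\ell+\ell')^3+3\ell(\xi_i)(\ell+\ell')^2\ge\ell^3+\ell'^3+\ell^2(3\ell'-C)+\ell'^2(3\ell-C).
$$

Insert this in (1), and use symmetry and $\langle z\ell\rangle=MK\theta$. For almost every $t$,

$$
\frac d{dt}\langle\ell^3\rangle\ge\big\langle\ell^2\,z^\top K\,(3MK\theta-Cm)\big\rangle .
$$

By (4), $MK\theta=\theta/s+O(1)$. Both coordinates of $\theta$ are positive, so $3MK\theta-Cm\ge(3/s-C')\theta$ for some constant $C'$. Since $Kz\ge0$, we obtain

$$
\frac d{dt}\langle\ell^3\rangle\ge\Big(\frac3s-C'\Big)\langle\ell^3\rangle .
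$$

Thus $e^{C't}s^3\langle\ell^3\rangle$ is nondecreasing, and it is positive at $t=0$. But $s^3\langle\ell^3\rangle=\int\ell^3\,dF_\tau$ tends to $c_0\,\ell(\theta)^3=c_0$. Hence $c_0>0$.

### Proof of (ii)

On $\mathbb R_+^2$ we have $|\eta|=\eta_1+\eta_2$. So the integrand $|\eta|^{p-2}\big\|\eta-|\eta|\omega\big\|^2$ is a homogeneous polynomial of degree $p$, and it vanishes at $\eta=\theta$. Its integral is therefore a fixed linear function of $\mathcal M_p$ that vanishes on $\theta^{\otimes p}$. By (i), the integral is $O(s)$.

### Proof of (iii)

Here $\zeta$ ranges over an arbitrary bounded subset of $\mathbb R_+^2$, on which the constants may depend. By (4), (11) and (12),

$$
\Psi=\big(\theta\cdot\zeta-\beta(\Psi)\big)\,\theta+O(s).
$$

Put $\phi=|\Psi|/|\theta|\ge0$. Adding the two coordinates gives $\phi=\theta\cdot\zeta-\beta(\Psi)+O(s)$. Hence $\Psi=\phi\,\theta+O(s)$, and so

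$$
\phi+\tfrac{c_0}2\phi^2=\theta\cdot\zeta+O(s).
$$

The function $u\mapsto u+c_0u^2/2$ has slope at least $1$ on $\mathbb R_+$. Therefore

$$
\phi=\phi_\infty+O(s),\qquad \phi_\infty(\zeta)=\frac{\sqrt{1+2c_0\,\theta\cdot\zeta}-1}{c_0}. \tag{13}
$$

Let $\partial=\partial_{\zeta_1}+\partial_{\zeta_2}$. Then

$$
|\theta|\,\partial\phi=\int|\eta|^2e^{-\zeta\cdot\eta}\,dF_\tau,\qquad |\theta|\,|\partial^2\phi|\le\int|\eta|^3\,dF_\tau\le C,
$$

and $\partial^2\phi_\infty$ is bounded as well. Taking difference quotients in (13) with increment $\sqrt s\,(1,1)$ gives $\partial\phi=\partial\phi_\infty+O(\sqrt s)$. Since $Z=|\theta|^2+O(s)$ by (4), and $c_0\theta=K_0\omega$, we conclude that

$$
\frac1Z\int e^{-\zeta\cdot\eta}\,|\eta|^2F_\tau(d\eta)=\frac1{\sqrt{1+2K_0\,\omega\cdot\zeta}}+O(e^{-\tau/2}).
$$

Finally, the Gamma integral gives

$$
\int_0^\infty e^{-r\,\omega\cdot\zeta}\,r^2F_{\mathrm{ss}}(r)\,dr=\int_0^\infty e^{-r\,\omega\cdot\zeta}\,\frac{e^{-r/(2K_0)}}{\sqrt{2\pi K_0r}}\,dr=\frac1{\sqrt{1+2K_0\,\omega\cdot\zeta}} .
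$$

At $\zeta=0$ this shows that the claimed limit is a probability measure. The continuity theorem for Laplace transforms now proves (iii). ∎

## 6. A remark on the original argument

The proof above also covers two points where the argument in [FK] appears to need a supplement.

First, Step 2(ii) of the proof of [FK, Proposition 5.5] treats singular $K=\lambda\,k\otimes k$. It infers $v=0$ from $v,k\in\mathbb R_+^2$ and $v\cdot k=0$. This inference fails when $k$ lies on an axis, that is, when only $\alpha_1$ or only $\alpha_3$ is nonzero. Lemma 1 includes these cases.

Second, the rescaled third-moment system in the proof of [FK, Proposition 5.6] has the eigenvalue $-1$ and a perturbation of size $e^{-\tau}$. Duhamel's formula alone then gives an error $O((1+\tau)e^{-\tau})$. Equation (11) gives the stated error $O(e^{-\tau})$ directly.
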